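# Boundary conditions and mixing of the critical 2D Potts model: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large $q$, Gheissari and Lubetzky proved that critical Swendsen–Wang dynamics on an $n\times n$ box mixes exponentially slowly under alternating red and free boundary conditions, and sub-exponentially under Dobrushin and cylindrical ones. We give a shorter proof of all three results. Both upper bounds follow from one argument about the slowest eigenfunction of FK Glauber dynamics. It uses no censoring, cluster expansion or interface asymptotics, and it gives $\exp(C\sqrt{n\log n})$ for every $q>4$. The lower bound is deduced directly from the classical fluctuation estimate for one interface in a strip.

## 1. Introduction

The $q$-state Potts model gives a coloring of a finite graph a probability proportional to $\exp(\beta\cdot\#\{\text{monochromatic edges}\})$. On $\mathbb Z^2$ its critical point is $\beta_c=\log(1+\sqrt q)$ [1]. The transition is continuous for $q\le4$ [6] and discontinuous for $q>4$ [5], where a disordered phase coexists with the $q$ ordered ones.

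A step of Swendsen–Wang dynamics opens each monochromatic edge independently with probability $1-e^{-\beta}$, then recolors each cluster uniformly. Clusters meeting a colored boundary keep their color. The chain passes easily between ordered phases, but not between order and disorder, so at $\beta_c$ it mixes exponentially slowly on the torus when $q>4$ [2, 9]. Gheissari and Lubetzky [10] showed how this depends on the boundary conditions, and we reprove their three theorems.

Let $\Lambda=\{0,\dots,n\}^2$ with $n\ge2$, call one of the colors red, and let $t_{\rm mix}$ be the mixing time of Swendsen–Wang dynamics on $\Lambda$ at $\beta_c$.

**Theorem 1 (Mixed b.c.).** *There is $q_0$ such that for all $q\ge q_0$ and $\varepsilon>0$ there is $c(\varepsilon,q)>0$ with the following property. Let $a_1,\dots,a_4\in\partial\Lambda$ be in cyclic order, at pairwise distances greater than $\varepsilon n$, and not all within $\varepsilon n$ of one side. If the arcs $(a_1,a_2)$ and $(a_3,a_4)$ are red and the rest of the boundary is free, then $t_{\rm mix}\ge c\,e^{cn}$.*

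**Theorem 2 (Dobrushin b.c.).** *Let $q>4$. If an arbitrary arc $(a,b)$ of $\partial\Lambda$ is red and the rest is free, then $t_{\rm mix}\le\exp(C\sqrt{n\log n})$, with $C=C(q)$.*

**Theorem 3 (Cylinders).** *Let $q>4$. If the boundary conditions are periodic in the vertical direction, and each vertical side is either red or free, then $t_{\rm mix}\le\exp(C\sqrt{n\log n})$, with $C=C(q)$.*

In [10], $q$ is large in all three theorems, and the bound in Theorem 3 is $\exp(n^{1/2+o(1)})$.

**Remark 1.1 (Inputs).** Beyond textbook facts, Theorems 2 and 3 use only Ullrich's comparison of dynamics and exponential decay in the disordered phase. We never show that an interface is likely to stay near a line. It is enough that it does so with probability $e^{-C\sqrt{n\log n}}$, and this follows from the pigeonhole principle and FKG. Theorem 1 also uses the strip estimate of Messager, Miracle-Solé, Ruiz and Shlosman [16], as does [10]. We do not reprove that estimate, and it is the only reason for taking $q$ large. Nothing proved in [10] is used.

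**Remark 1.2 (Earlier work).** Sweeping a strip across the box, with canonical paths inside the strip, is Martinelli's method for the Ising model [14]. The proofs in [10] combine it with the censoring inequality [18], random boundary conditions and Wulff-construction estimates [4, 15, 16], in a separate induction for each upper bound.

Pinning an interface at polynomial cost appears in [13, 15], and pushing a crossing toward a wall by soft arguments appears in [7]. Releasing sites one at a time from an extremal state, so that only regular configurations matter, is used by Ganguly and Gheissari [8]. They prove polynomial mixing for the Ising model, using censoring and Ornstein–Zernike theory. In our argument, Lemma 4.2 replaces censoring. The increasing eigenfunction on which it rests is due to Nacu [17].

In §5, the use of pivotal edges comes from [10], and the comparison with a strip follows [9]. Our bottleneck is the plain connection event, which needs no auxiliary strip in $\Lambda$. For horizontal interfaces, diffusive behavior is now known for all $q>4$ [3].

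## 2. Preliminaries

Constants $c,C>0$ depend only on $q$, and in §5 also on $\varepsilon$. We assume that $n$ is large, since bounded $n$ only affects the constants.

### 2.1. The FK model

The critical FK measure $\phi$ on a finite graph gives a set $\omega$ of open edges probability proportional to $q^{|\omega|/2+k(\omega)}$, where $k(\omega)$ counts clusters. To *wire* vertices is to identify them. On a lattice graph with wired vertices, we distinguish *clusters*, computed after the identification, from *components*, computed before it. The first three facts below are in [11].

**(F1) Finite energy.** Given the other edges, an edge is in either state with probability at least $1/\kappa$, where $\kappa=1+\sqrt q$. Identifications within a vertex set $I$ change each probability by a factor at most $q^{|I|}$.

**(F2) Monotonicity.** The FKG inequality holds. Conditioning on the states of some edges amounts to contracting the open ones and deleting the closed ones. Identifying vertices raises the measure stochastically, and deleting edges lowers it.

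**(F3) Duality.** On a planar graph, the configuration $\omega^*$ of edges dual to closed edges has the critical FK law of the dual graph.

**(F4) Exponential decay** [5, 6]. For $q>4$, on any finite subgraph of $\mathbb Z^2$ with no wiring, the cluster of a given vertex has diameter greater than $r$ with probability at most $Ce^{-cr}$.

To *reveal* the cluster $\mathcal C(U)$ of a vertex set $U$ is to condition on it and on the states of all edges touching it. The remaining edges then have the same law as if all the revealed edges were closed. By FKG, for any edge set $F$ containing no open edge of $S$,
$$\phi\big(F\text{ closed}\mid \mathcal C(U)=S\big)\ \ge\ \phi(F\text{ closed}).\tag{2.1}$$

### 2.2. Mixing times and spectral gaps

Let $\pi$ be the FK measure of a graph with edge set $E$, and put $m=|E|$. Glauber dynamics has generator
$$\mathcal Lf=\sum_{e\in E}\big(\pi(f\mid\omega_{E\setminus e})-f\big),$$
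and we write $\lambda$ for its spectral gap. Let $\nabla_ef(\omega)=f(\omega\cup e)-f(\omega\setminus e)$. The variational formula and (F1) give
$$\lambda\ \asymp\ \inf_f\ \frac{\sum_e\pi\big((\nabla_ef)^2\big)}{\operatorname{Var}_\pi f}.\tag{2.2}$$
Hence altering boundedly many identifications changes $\lambda$ by a bounded factor. In particular, we may assume that the red arcs contain their endpoints and that $a\ne b$.

Ullrich [19] proved that on every graph with $m\ge3$ edges, the Swendsen–Wang gap satisfies
$$\frac{\lambda}{Cm}\ \le\ \mathrm{gap}_{\rm SW}\ \le\ C\lambda\log m.$$
We apply this to $\Lambda$ with all red vertices wired. Freezing the color of the wired vertex does not affect the gap, since it does not affect the induced chain on edge configurations. Also,
$$\mathrm{gap}_{\rm SW}^{-1}-1\ \le\ t_{\rm mix}\ \le\ Cn^2\,\mathrm{gap}_{\rm SW}^{-1}$$
by [12, §12.2]. It therefore suffices to prove $\lambda\le Ce^{-cn}$ for Theorem 1, and $\lambda\ge e^{-C\sqrt{n\log n}}$ for Theorems 2 and 3.

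## 3. Consequences of exponential decay

Fix $v\in\mathbb Z^2$ with $N=|v|$ large, and consider the cylinder $\mathbb Z^2/\mathbb Zv$. A *height* is an affine function $\ell$ whose gradient is a unit vector orthogonal to $v$. The height of an edge, or of its dual, is that of its midpoint.

The *slab* $\Sigma_{t,M}$ consists of the edges with $t\le\ell(e)<t+M$. Let $\phi_{t,M}$ be the FK measure on the slab with all lower edges open and all higher edges closed. The vertices of the slab that touch a lower edge form its *floor*, which is wired.

A configuration is *$r$-small* on a set of edges if every component of its restriction to that set has diameter at most $r$. This is a decreasing event.

**Proposition 3.1.** *Let $q>4$ and $h=\sqrt{N\log N}$. There are constants $C_0,C_1$ such that, with $r=C_0h$, for all $t$ and all $M\le2N$,*
$$\phi_{t,M}(\omega\text{ is $r$-small on }\Sigma_{t,M})\ \ge\ e^{-C_1h}.$$

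The proof uses two lemmas. For a dual vertex $x$, write $x\overset{*}{\leftrightarrow}\infty$ if $x$ lies in an infinite dual component when the configuration is lifted periodically to the plane.

**Lemma 3.2.** *For every dual vertex $x$ and every $M\le N$, we have $\phi_{\ell(x),M}(x\overset{*}{\leftrightarrow}\infty)\ge cN^{-2}$.*

*Proof.* By translation invariance, it suffices to find one such $x$. Normalize $\ell$ to vanish at $(\frac14,\frac14)$. Reflection in this point exchanges the primal and dual lattices and reverses $\ell$. Let $\psi$ be the FK measure on the edges with $|\ell(e)|\le2N$, with lower edges open and higher edges closed. It is invariant under this reflection combined with duality.

Either the open component of the lower edges reaches height $-1$, or its outer boundary contains a dual circuit around the cylinder below height $0$. So, in the lift, an infinite primal component reaches height $\ge-1$ or an infinite dual component reaches height $\le1$. By symmetry, the latter has probability at least $\frac12$.

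There are $O(N^2)$ dual vertices with heights in $[-2N-1,1]$. Hence one of them, $x$, has probability at least $cN^{-2}$ of satisfying $x\overset{*}{\leftrightarrow}\infty$ and being a lowest vertex of its dual cluster.

Let $F$ be the set of edges of height less than $\ell(x)$. Such a dual cluster uses no edge dual to $F$. By the dual form of (2.1), conditioning on it does not lower the probability that $F$ is open. Bayes' rule gives
$$\psi(x\overset{*}{\leftrightarrow}\infty\mid F\text{ open})\ge cN^{-2}.$$
The event is decreasing, and $\psi(\cdot\mid F\text{ open})$ dominates $\phi_{\ell(x),M}$. ∎

**Lemma 3.3.** *There is $\alpha\in(0,1)$ such that, for the FK measure with no wiring on any subgraph $H$ of $\Sigma_{t,\alpha N}$, every vertex $y$ and every $r\le N$ satisfy $\phi(\operatorname{diam}\mathcal C(y)>r)\le Ce^{-cr}$.*

*Proof.* Let $Z$ be the set of vertices of $H$ within distance $1$ of the line along the cylinder opposite to $y$. Then $|Z|\le C(\alpha N+1)$, and $H\setminus Z$ embeds in $\mathbb Z^2$. Revealing $\mathcal C(Z)$ and using (F4) shows that
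$$\phi\big(y\notin\mathcal C(Z),\ \operatorname{diam}\mathcal C(y)>r\big)\le Ce^{-cr}.$$
If $y\in\mathcal C(Z)$, then $y$ is connected to distance $N/4$ within $H\setminus Z$. The edges touching $Z$ can only identify neighbors of $Z$. So by (F1) and (F4), this has probability at most $q^{4|Z|}Ce^{-cN/4}$. Take $\alpha$ small. ∎

*Proof of Proposition 3.1.* Let $p(M)$ be the infimum over $t$ of the probability in question. It is non-increasing in $M$ by (F2). Put $M_0=\alpha N$.

**Thin slabs.** We first work under $\phi_{t,M_0}$. Choose $k\le2N/h$ dual vertices $x_1,\dots,x_k$ around the cylinder, with heights in $[t,t+2]$ and with consecutive ones at distance at most $h$. Let $\mathcal P$ be the event that, for each $i$, we have $x_i\overset{*}{\leftrightarrow}\infty$ and all slab edges within distance $3$ of $x_i$ are closed. Since $\phi_{t,M_0}$ is dominated by $\phi_{\ell(x_i),M_0}$, Lemma 3.2 and FKG give
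$$\phi_{t,M_0}(\mathcal P)\ \ge\ (cN^{-2})^k\ \ge\ e^{-Ch}.\tag{3.1}$$

On $\mathcal P$, two floor vertices joined by an open path of the slab are within distance $2h$. Suppose not. Lift the path to the plane, and close it to an open loop by a path of lower edges that stays below height $t-1$ except near its ends. The downward ray from some lift of some $x_i$ passes between the two endpoints, at distance at least $h/4$ from both. The lower path crosses this ray an odd number of times. The slab path does not cross it, because the slab edges meeting the ray are closed. Thus the loop surrounds $x_i$, contradicting $x_i\overset{*}{\leftrightarrow}\infty$.

So on $\mathcal P$, every component meets the floor only within a set $I$ of the form $\text{floor}\cap B(z,2h)$, with $z$ a floor vertex. Here $|I|\le Ch$.

Fix such an $I$ and a vertex $y$, and reveal the components of $\text{floor}\setminus I$. What remains is an FK measure on a subgraph of the slab, whose wired vertices all lie in $I$. By (F1) and Lemma 3.3, the component of $y$ avoids $\text{floor}\setminus I$ and has diameter greater than $r$ with probability at most $q^{Ch}Ce^{-cr}$. Summing over $I$ and $y$,
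$$\phi_{t,M_0}(\mathcal P\cap\{\text{not $r$-small}\})\ \le\ CN^3q^{Ch}e^{-cC_0h}.$$
For large $C_0$, this is less than half the bound in (3.1). Hence $p(M_0)\ge e^{-Ch}$.

**Thick slabs.** Let $M\ge M_0$, and consider $\phi_{t,M+M_0/2}$. By (F2), its top layer of thickness $M_0$ is $r$-small with probability at least $p(M_0)$. Since $r=o(N)$, all components containing a vertex of height at least $t+M-1$ then have diameter at most $r$.

Reveal these components. The remaining edges lie in $\Sigma_{t,M}$, and their law is dominated by $\phi_{t,M}$. Therefore $p(M+M_0/2)\ge p(M_0)p(M)$. At most $4/\alpha$ iterations complete the proof. ∎

## 4. Sub-exponential mixing under Dobrushin and cylindrical boundary

### 4.1. A canonical paths estimate

The following is the standard cut-width bound, in $L^1$ form.

**Lemma 4.1.** *Let $\mu$ be the FK measure of a graph with edges $e_1,e_2,\dots$. Suppose that, for each $i$, at most $w$ vertices touch both $\{e_j:j\le i\}$ and $\{e_j:j>i\}$. Then every function $f$ satisfies*
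$$\mu|f-\mu f|\ \le\ q^{2w}\sum_e\mu|\nabla_ef|.$$

*Proof.* Let $\omega,\omega'$ be independent samples. Exchange their first $i$ coordinates to obtain $\eta_i,\eta_i'$.

If $\xi_1,\xi_2$ are the parts of a configuration on the first $i$ edges and on the other edges, and $V$ is the vertex set, then
$$0\le k(\xi_1\cup\xi_2)-k(\xi_1)-k(\xi_2)+|V|\le w.$$
Hence $\mu(\omega)\mu(\omega')\le q^{2w}\mu(\eta_i)\mu(\eta_i')$. The exchange is a bijection, so the law of $\eta_i$ is at most $q^{2w}\mu$. Now take expectations in
$$|f(\omega)-f(\omega')|\le\sum_i|\nabla_{e_i}f(\eta_i)|.\qquad∎$$

### 4.2. The slowest eigenfunction

The semigroup $e^{s\mathcal L}$ preserves increasing functions, and these span all functions. Choose an increasing $g$ whose projection $f$ on the $(-\lambda)$-eigenspace is nonzero. Then
$$f=\lim_{s\to\infty}e^{\lambda s}(e^{s\mathcal L}g-\pi g)$$
is increasing. Let $\mathbf 1$ and $\mathbf 0$ be the all-open and all-closed configurations, and normalize so that $f(\mathbf 1)-f(\mathbf 0)=1$. As $\pi f=0$, we have $|f|\le1$.

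**Lemma 4.2.** *For every edge set $W$ and every edge $e$, we have $\pi(\nabla_ef\mid W\text{ open})\le\kappa^2\lambda$.*

*Proof.* Average the identity $-\mathcal Lf=\lambda f$ under $\pi^W=\pi(\cdot\mid W\text{ open})$. Edges outside $W$ contribute zero. Each $e\in W$ contributes at least $\pi^W(\nabla_ef)/\kappa\ge0$. Since $f\le1$, this gives $\pi^W(\nabla_ef)\le\kappa\lambda$ for $e\in W$.

For $e\notin W$, the function $\nabla_ef$ does not depend on the state of $e$. So (F1) gives $\pi^W(\nabla_ef)\le\kappa\,\pi^{W\cup e}(\nabla_ef)$. ∎

### 4.3. Proof of Theorems 2 and 3

**Sketch of proof.** We join the point mass at $\mathbf 1$ to a two-phase measure $\rho$ by a sequence of measures. Each has density at most $e^{Ch}$ with respect to some $\pi^W$, and consecutive ones differ only within a band of width $O(h)$. By Lemmas 4.1 and 4.2, the mean of $f$ changes by at most $e^{Ch}\lambda$ at each step. By duality, the same holds between $\mathbf 0$ and $\rho$. Since $f(\mathbf 1)-f(\mathbf 0)=1$, the gap cannot be too small.

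**Setup.** Contract each red arc or circle to its own vertex, called a *ghost*. By (2.2), keeping two red circles separate changes $\lambda$ by a bounded factor. The resulting graph $G$ is planar; let $\pi$ be its FK measure. The vertices of $G^*$ are the unit faces, together with at most two outer faces along the free boundary, called *dual ghosts*.

Place $\Lambda$ on a cylinder with $n\le N\le5n$, and choose the height as follows.

- For Theorem 2, let $v$ be an integer multiple of $a-b$ with $3n\le|v|\le5n$. Let $\ell$ vanish on the line through $a$ and $b$, with $\ell\le0$ on the red arc and $\ell\ge0$ on the free arc.
- For Theorem 3, let $v$ be the vertical period. If some side is free, assume by reflection that the east side is, and let $\ell(x,y)=x$. If both sides are red, let $\ell(x,y)=-x$.

In every case,
$$\text{edges at a ghost have height}<1,\qquad\text{edges at a dual ghost have height}>-1.\tag{4.1}$$
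Take $h,r$ from Proposition 3.1 and set $K=e^{C_1h}$. By that proposition, (4.1) and (F2), for every $t\ge1$,
$$\pi\big(\omega\text{ is $r$-small on }\{\ell\ge t\}\ \big|\ \omega_{\{\ell<t\}}\big)\ \ge\ 1/K.\tag{4.2}$$
The same holds for $\omega^*$ and $-\ell$. Consequently the event
$$\mathcal T=\{\omega\text{ is $r$-small on }\{\ell\ge1\}\}\cap\{\omega^*\text{ is $r$-small on }\{\ell\le-1\}\}$$
has probability at least $K^{-2}$. Let $\rho=\pi(\cdot\mid\mathcal T)$, so that $\rho\le K^2\pi$.

**Proposition 4.3.** *We have $|f(\mathbf 1)-\rho(f)|\le e^{Ch}\lambda$.*

The setup is symmetric under replacing $(G,\omega,\ell,f)$ by $(G^*,\omega^*,-\ell,-f)$, which preserves the dynamics and $\rho$. So the proposition also gives $|f(\mathbf 0)-\rho(f)|\le e^{Ch}\lambda$. Adding the two bounds yields $1\le2e^{Ch}\lambda$, which proves Theorems 2 and 3.

*Proof of Proposition 4.3.* List the edges $e_1,\dots,e_m$ by decreasing height, breaking ties in order around the cylinder. Put $t_j=\ell(e_j)$, $t_0=t_1$ and $t_j^+=\max(t_j,0)$. Define
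$$W_j=\{e_i:i>j\},\qquad\pi_j=\pi(\cdot\mid W_j\text{ open}).$$
Thus $\pi_0=\delta_{\mathbf 1}$ and $\pi_m=\pi$. Put also $\pi_{m+1}=\pi$. By (F1), $\pi_j\le\kappa\,\pi_{j+1}$.

For $0\le j\le m$, partition the configurations into *$j$-cells* according to the outcome of the following exploration.

- *First phase, $t_j\ge-4r$.* Reveal the cluster of the vertices of height at least $t_j^++3r$.
- *Second phase, $t_j<-4r$.* Reveal the dual cluster of the dual ghosts and the dual vertices of height at least $t_j+3r$.

Call a cell *relevant* if it meets $\mathcal T$. In a relevant cell, $r$-smallness shows that the revealed cluster stays at heights at least $t_j^++2r$ in the first phase, and at least $t_j+2r$ in the second. So no edge of $W_j$ is revealed. Moreover, every unrevealed edge has height at most $t_j+8r$. We need three properties.

**(a) Each relevant $(j+1)$-cell lies in a single $j$-cell.**

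Within a phase, the set being explored only grows. At the change of phase, the new exploration reveals every edge of nonnegative height. On $\mathcal T$, this includes every edge revealed by the old one.

**(b) Each relevant $j$-cell $A$ satisfies $\pi(A)\le K\pi_j(A)$.**

By Bayes' rule, this is equivalent to
$$\pi(W_j\text{ open}\mid A)\ge\pi(W_j\text{ open})/K.$$
In the second phase it holds even without $K$, by the dual form of (2.1).

In the first phase, let $S$ be the revealed cluster, and let $F$ be the set of edges touching $S$. Let $\mathcal D$ be the event that $W_j$ is open and the cluster of its vertices avoids $S$. Applying (2.1) to the latter cluster gives $\pi(F\text{ closed}\mid\mathcal D)\ge\pi(F\text{ closed})$. Hence
$$\pi(W_j\text{ open}\mid A)=\pi(W_j\text{ open}\mid F\text{ closed})\ge\pi(\mathcal D\mid F\text{ closed})\ge\pi(\mathcal D).$$
If $\omega$ is $r$-small on $\{\ell\ge t_j^++1\}$, the cluster of $W_j$ stays below height $t_j^++r+2$, and so it avoids $S$. By (4.2), $\pi(\mathcal D)\ge\pi(W_j\text{ open})/K$.

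**(c) For each relevant $j$-cell $A$, the measure $\mu=\pi_{j+1}(\cdot\mid A)$ satisfies $\mu|f-\mu f|\le e^{Cr}\sum_e\mu(\nabla_ef)$.**

Apart from $e_{j+1}$, the edges that are random under $\mu$ have heights in $[t_j,t_j+8r]$. Order them around the cylinder. Any initial segment then shares $O(r)$ lattice vertices with the remaining edges.

In the second phase, $\omega^*$ has the FK law of a lattice graph with no wiring. So Lemma 4.1 applies to $\omega^*$ with $w=O(r)$.

In the first phase, $\mu$ is the FK measure obtained by deleting the revealed cluster and contracting $W_{j+1}$. The contraction creates only boundedly many vertices. Indeed, the vertices of a rectangle or cylinder below a given height form a connected set. An edge of $W_{j+1}$ touching neither a ghost nor a vertex below height $t_{j+1}$ must lie along the line $\ell=t_{j+1}$. By the tie-breaking rule, such edges lie in at most two contracted paths. So Lemma 4.1 applies again with $w=O(r)$.

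**Interpolation.** Summing over relevant $j$-cells, define
$$\nu_j=\sum_A\rho(A)\,\pi_j(\cdot\mid A)\quad(0\le j\le m),\qquad\nu_{m+1}=\rho.$$
Then $\nu_0=\delta_{\mathbf 1}$. By (b) and $\rho\le K^2\pi$, we have $\nu_j\le K^3\pi_j$. Thus both $\nu_j$ and $\nu_{j+1}$ are at most $\kappa K^3\pi_{j+1}$.

By (a), both measures give each $j$-cell $A$ the mass $\rho(A)$. We may therefore subtract the constant $f_A=\pi_{j+1}(f\mid A)$ from $f$ on each relevant cell. By (c) and Lemma 4.2,
$$\begin{aligned}|\nu_j(f)-\nu_{j+1}(f)|&\le2\kappa K^3\sum_A\pi_{j+1}\big(|f-f_A|\,;A\big)\\&\le2\kappa K^3e^{Cr}\sum_e\pi_{j+1}(\nabla_ef)\\&\le2\kappa^3K^3e^{Cr}m\lambda.\end{aligned}$$
Sum over $0\le j\le m$, and recall that $m=O(n^2)$, $r=C_0h$ and $K=e^{C_1h}$. ∎

## 5. Slow mixing under mixed boundary

We use the following estimate, in the form in which [10] quotes it.

**Theorem 5.1** (Messager, Miracle-Solé, Ruiz and Shlosman [16, Proposition 5]). *Let $q$ be large, $|s|\le1$ and $1\le u\le N$. Consider the critical FK measure on $\{0,\dots,N\}\times\mathbb Z$, with the boundary vertices on or above the line $y=sx$ wired and the others free. With probability at least $1-CN^2e^{-cu^2/N}$, the interface between the cluster of the wired boundary and the dual cluster of the free boundary stays within vertical distance $u$ of this line.*

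**Lemma 5.2.** *Let $q$ be large and $\delta>0$. Let $H$ be a subgraph of $\{0,\dots,N\}^2$ in which a set $R$ is wired, and let $z$ be a vertex at distance at least $\delta N$ from the convex hull of $R$. Then $z$ is connected to $R$ with probability at most $C_\delta e^{-c_\delta N}$.*

*Proof.* We may assume that $N$ is large. After a lattice symmetry, some line of slope in $[-1,1]$ has $R$ on or above it, and has $z$ at vertical distance at least $\delta N$ below it. Lower this line by $\delta N/2+O(1)$ so that it meets the left side of the strip at a lattice point. Let $\psi$ be the corresponding measure from Theorem 5.1, and take $u=\delta N/4$.

Let $\mathcal B$ be the event that an open path within vertical distance $u$ of the new line joins the two wired half-lines. Outside an event of probability $\eta=CN^2e^{-c\delta^2N}$, the event $\mathcal B$ holds and $z$ is not connected to the wired boundary.

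On $\mathcal B$, condition on the highest such path $\Gamma$. It has $R$ above it and $z$ below it. The edges below $\Gamma$ follow an FK measure with $\Gamma$ wired, which dominates their law in $H$ by (F2). Every path from $z$ to $R$ meets $\Gamma$. So the probability in question is at most
$$\psi(z\leftrightarrow\text{wired boundary}\mid\mathcal B)\le\eta/(1-\eta).\qquad∎$$

*Proof of Theorem 1.* Let $R_1,R_2$ be the red arcs, and let $\pi$ be the FK measure with both wired together.

We first claim that the convex hulls of $R_1$ and $R_2$ are at distance at least $\delta n$, for some $\delta(\varepsilon)>0$. Rescale to the unit square. With non-strict inequalities, the hypotheses define a compact set of quadruples, on which this distance is continuous. So it suffices to show that it is positive.

The four points do not lie on one side. We can therefore pick an interior point of each free arc so that the two chosen points share no side. The line through them meets the boundary nowhere else, and so strictly separates $R_1$ from $R_2$. This proves the claim. The same argument applies to the two free arcs.

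Let $\mathcal A$ be the event that an open lattice path joins $R_1$ to $R_2$. Its complement is the event that a dual path joins the two free arcs.

Fix an edge $e$. It is at distance at least $\delta n/3$ from one of the two red hulls, say that of $R_2$. If $e$ is closed and pivotal for $\mathcal A$, then $\mathcal A$ fails and an endpoint of $e$ is joined to $R_2$.

Reveal the components of $R_1$, which determine whether $\mathcal A$ holds. When it fails, the remaining edges follow the FK measure of a subgraph of $\Lambda$ with only $R_2$ wired. Lemma 5.2 gives
$$\pi(e\text{ pivotal and closed})\le Ce^{-cn}\,\pi(\mathcal A^c).$$
The dual graph lies in a square of side $n+1$, with its two wired sets within distance $1$ of the free arcs. The same argument, applied to $\omega^*$, gives
$$\pi(e\text{ pivotal and open})\le Ce^{-cn}\,\pi(\mathcal A).$$
Being pivotal does not depend on the state of $e$. So by (F1),
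$$\pi(e\text{ pivotal})\le Ce^{-cn}\min\{\pi(\mathcal A),\pi(\mathcal A^c)\}\le2Ce^{-cn}\operatorname{Var}_\pi(1_{\mathcal A}).$$
Taking the test function $1_{\mathcal A}$ in (2.2) yields $\lambda\le Cn^2e^{-cn}$. By §2.2, this proves the theorem. ∎
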